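\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\db}{\,\bar d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title[Minimality of the Fermi Sea]{On the Minimality of the Fermi Sea in Hartree--Fock Theory with Screened Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

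\begin{document}

\begin{abstract}
We ask when the Fermi sea minimizes the unrestricted Hartree--Fock energy of
the infinite electron gas in dimensions two and three. For the Coulomb
potential it never does, by Overhauser's instability. For a radially
decreasing screened Coulomb potential $V$ of positive type we prove a
dichotomy governed by the condition
\[
\limsup_{R\to\infty}\ \ln R\int_R^\infty V(r)\,dr<\infty .
\]
If it holds, the Fermi sea is the unique ground state at all high densities.
If it fails, a spin density wave has lower energy at every density. The
borderline decay is $|x|^{-1}(\ln|x|)^{-2}$. It arises because normal and
tangential displacements from the Fermi sphere enter the energy at first and
second order, respectively. When the condition holds and $\widehat V$ is
radially decreasing, we also exclude symmetry breaking at high density for
every positive temperature.
\end{abstract}

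\maketitle

\section{Introduction and Main Results}

The object of this paper is the Hartree--Fock energy per unit volume of the
electron gas in $\R^n$, $n\in\{2,3\}$,
\[
\cE(\gamma):=\frac12\tau(-\Delta\gamma)+\alpha\,\cD(\gamma)
-\frac\alpha2X_V(\gamma),\qquad\alpha>0,
\]
where $\tau$ is the trace per unit volume. A \emph{state} is an operator
$0\leq\gamma\leq1$ on $L^2(\R^n;\mathbb C^2)$ which commutes with the
translations of some lattice $\Gamma$ and satisfies
$\tau((1-\Delta)\gamma)<\infty$. The lattice is arbitrary and may depend on
$\gamma$. The exchange and direct terms are
\[
X_V(\gamma):=\frac1{|\cC|}\int_{\cC}\int_{\R^n}V(x-y)|\gamma(x,y)|^2\,dx\,dy,
\qquad
\cD(\gamma):=\frac12\sum_{q\in\Gamma^*\setminus\{0\}}\widehat V(q)|\varrho_q|^2 .
\]
Here $\cC$ is a cell of $\Gamma$, $|\cdot|$ is the Hilbert--Schmidt norm of
a spin matrix, and $\varrho_q$ are the Fourier coefficients of the density
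of $\gamma$. We always assume:
\begin{itemize}
\item[(H)] $V$ is real and radial, $|V(x)|\leq|x|^{-1}$, and $\widehat V$ is
a nonnegative locally integrable function, continuous away from the origin.
\end{itemize}
The Fermi sea is the state $\gamma_F:=\one(-\Delta\leq k_F^2)$. It is a
critical point of $\cE$, and the problem is to decide whether it minimizes
$\cE$ under the constraint $\tau(\gamma)=\tau(\gamma_F)$.

\smallskip

For $V=|x|^{-1}$ the answer is negative at every density. Overhauser
\cite{O62} showed that a spin density wave of wave number close to $2k_F$
lowers the energy; see \cite{BDDH08,DBBH15} for quantitative versions.
Gontier, Hainzl and Lewin \cite{GHL19} proved that, for $\alpha=1$ and large
$k_F$, the gain per particle is at most $Ck_F^2e^{-\sqrt{\pi k_F}}$, and that
symmetry can be broken only at exponentially small temperatures.

It has been expected since the work of Kohn and Nettel \cite{KN60} and of
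Fedders and Martin \cite{FM66} that screening removes the instability. Such
arguments examine the linear response or particular density waves. Global
minimality is known on a fixed torus in the mean-field scaling, where the
kinetic energy has a gap \cite[Appendix~A]{BNPSS21}. In infinite volume it
has, to our knowledge, remained open even for the Yukawa potential. The
method of \cite{GHL19} bounds the gain by an exponentially small quantity,
and this is the estimate quoted for regular potentials in the recent paper
\cite{BLPS26}. That method cannot show that the gain is zero. It compares the
energy with the operator $|-\Delta-k_F^2|-\alpha V$, which has negative
spectrum for every nonzero $V\geq0$; see \cite{HS10}.

\smallskip

We show that the gain is exactly zero for screened interactions, and we find
how much screening is needed. Set
\[
v(r):=\sup_{|x|\geq r}|V(x)|,\qquad
\cN_k:=\sup_{R\geq1/k}\ \ln(ekR)\int_R^\infty v(r)\,dr\in[0,\infty].
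\]
The first result needs no assumption on the sign or monotonicity of $V$.

\begin{theorem}\label{thm:short}
Let $n\in\{2,3\}$. There is $c_0=c_0(n)>0$ such that, if \textup{(H)} holds and
\begin{equation}\label{eq:short}
\alpha\,(1+\cN_{k_F})\leq c_0k_F,
\end{equation}
then every state with $\tau(\gamma)=\tau(\gamma_F)$ satisfies
\[
\cE(\gamma)-\cE(\gamma_F)\geq\frac14\,\tau\bigl(-\Delta(\gamma-\gamma_F)\bigr).
\]
The right-hand side is strictly positive unless $\gamma=\gamma_F$.
\end{theorem}

For monotone potentials, condition \eqref{eq:short} is optimal up to the
constant as soon as $\cN_{k_F}$ is large.

\begin{theorem}\label{thm:long}
Let $n\in\{2,3\}$. There is $C_0=C_0(n)$ such that the following holds.
Assume \textup{(H)}, let $V$ be nonnegative and radially nonincreasing, and
suppose that
\[
\cN_{k_F}\geq C_0\max\{1,k_F/\alpha\}.
\]
Then there are states $\gamma$, arbitrarily close to $\gamma_F$ in norm,
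which are orthogonal projections, have the same constant density as
$\gamma_F$, and satisfy $\cE(\gamma)<\cE(\gamma_F)$.
\end{theorem}

\begin{corollary}\label{cor:dichotomy}
Assume \textup{(H)}, let $V$ be nonnegative and radially nonincreasing, and
fix $\alpha>0$.

\smallskip\noindent
$(i)$ If $\limsup_{R\to\infty}\ln R\int_R^\infty V(r)\,dr<\infty$, then
$\gamma_F$ is the unique minimizer for all sufficiently large $k_F$.

\smallskip\noindent
$(ii)$ Otherwise $\gamma_F$ is not a minimizer for any $k_F>0$.
\end{corollary}

\begin{remark}
$(i)$ For the Yukawa potential $e^{-|x|/\ell}/|x|$ one has
$1+\cN_k\asymp\ln^2(e+k\ell)$; for the lower bound take $R=\sqrt{\ell/k}$.
Let $\alpha=1$ and let $k_F$ be large. Then the Fermi sea is the ground state
if $k_F\ell\leq e^{c\sqrt{k_F}}$, and it is unstable if
$k_F\ell\geq e^{C\sqrt{k_F}}$. The first case includes any fixed screening
length, as well as Thomas--Fermi screening.

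\smallskip\noindent
$(ii)$ Superpositions of Yukawa potentials give, for every $\beta>0$,
examples with $V(x)\asymp|x|^{-1}(\ln|x|)^{-\beta}$ at infinity. They fall
under Corollary~\ref{cor:dichotomy}$(i)$ exactly when $\beta\geq2$. For
$1<\beta<2$ the Fermi sea is unstable although its Hartree--Fock Fermi
velocity is finite, by Lemma~\ref{lem:self}.

\smallskip\noindent
$(iii)$ We do not determine the optimal constants $c_0$ and $C_0$.
\end{remark}

The proofs adapt the mechanism by which Chen, Chen and Hua \cite{CCH26}
disprove the Faber--Krahn inequality for the fractional-logarithmic
Laplacian at large volume. Their shifted symbol vanishes on a sphere. A normal
displacement changes the distance to this sphere at first order and a
tangential one at second order, so the efficient trial functions have their
frequencies in Knapp boxes of thickness $r^2$ and width $r$. The matching
lower bounds rest on the fact that a localized function has little Fourier
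mass in a thin shell.

Here the sphere is the Fermi surface. Let $k_F=1$. The Pauli principle
confines a particle--hole pair of total momentum $2e_1$ to relative momenta
$(t,\eta)\in\R\times\R^{n-1}$ with
\[
t^2+|\eta|^2<2|t|,
\]
and the pair has energy $2|t|$. The part of $V$ at distance $R$ couples
momenta within $1/R$ of each other. It is weak compared with the energy when
$|t|>R^{-1}$. When $|t|<R^{-2}$, that is, inside the Knapp box, the allowed
region is too narrow for it to act. Only the window $R^{-2}<|t|<R^{-1}$
remains, and $\int dt/|t|$ over this window produces the factor $\ln R$ in
$\cN_k$. Boxes that fill a fixed part of the window, on the logarithmic
scale, prove Theorem~\ref{thm:long}. For Theorem~\ref{thm:short} we must also
control large deformations of the Fermi sea, and this is where the shell
estimate enters.

\smallskip

The same condition excludes symmetry breaking at positive temperature. Set
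\[
\cF_T(\gamma):=\cE(\gamma)+T\tau(\varphi(\gamma)),\qquad
\varphi(a):=a\ln a+(1-a)\ln(1-a).
\]

\begin{theorem}\label{thm:temp}
Assume \textup{(H)} and let $\widehat V$ be radially nonincreasing. If
\eqref{eq:short} holds, with a possibly smaller $c_0(n)$, then for every
$T>0$ the functional $\cF_T$ has exactly one minimizer among the states with
$\tau(\gamma)=\tau(\gamma_F)$. It is invariant under translations and spin
rotations.
\end{theorem}

Several ingredients have earlier sources. The window $R^{-2}<|t|<R^{-1}$ and
its sensitivity to screening appear, without proofs, in the study of density
waves in quark matter \cite{DGR92,SS00}. Trial states carried by small
cylinders are used in \cite{O62,DBBH15}. Our main inequality,
Proposition~\ref{prop:exchange}, is a counterpart for the exchange energy of
the positive-density Lieb--Thirring inequality of Frank, Lewin, Lieb and
Seiringer \cite{FLLS13}. We follow that paper in separating diagonal and
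off-diagonal blocks, in treating the former by Rumin's method \cite{R11}, and
in reaching positive temperature by averaging over Fermi levels.
Translation-invariant minimizers were studied by Gontier and Lewin
\cite{GL19}. In the variable $\ln r$, the finiteness of $\cN_k$ has the form
of Hille's non-oscillation condition \cite{H48}.

\smallskip

Section~2 expands the energy around the Fermi sea and describes the
particle--hole region. Theorem~\ref{thm:long} is proved in Section~3, and
Theorem~\ref{thm:short} and Corollary~\ref{cor:dichotomy} in Section~4. The
Appendix contains the proof of Theorem~\ref{thm:temp}.

\section{Energy Decomposition and Fermi-Surface Geometry}

A dilation reduces the problem to $k_F=1$. It multiplies the energy by a
positive constant, replaces $V$ by $k_F^{-1}V(\cdot/k_F)$, which again
satisfies (H), and replaces $\alpha$ and $\cN_{k_F}$ by
\[
\lambda:=\alpha/k_F,\qquad \cN:=\cN_1 .
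\]
We use this normalization from now on. Constants $c,C$ depend only on $n$. We
write $D=-i\nabla$, $P=\gamma_F$, $h(\xi)=(|\xi|^2-1)/2$,
$\bar d\xi=(2\pi)^{-n}d\xi$ and
$\check\psi(x)=\int\psi(\xi)e^{i\xi\cdot x}\db\xi$. Radial functions are also
regarded as functions of the radius.

A $\Gamma$-periodic operator $A$ with $\tau(A^*A)<\infty$ has a kernel
\[
A(x,y)=\sum_{q\in\Gamma^*}e^{iq\cdot(x+y)/2}\check A_q(x-y),
\]
where the spin matrix $A_q(\xi)$ is the matrix element of $A$ from momentum
$\xi-q/2$ to momentum $\xi+q/2$. By Parseval's identity,
\begin{equation}\label{eq:parseval}
X_W(A)=\sum_{q\in\Gamma^*}\int_{\R^n}W|\check A_q|^2\,dx .
\end{equation}
The form inequality $|x|^{-1}\leq C(1-\Delta)$ gives
\begin{equation}\label{eq:kato}
X_{|V|}(A)\leq C\,\tau\bigl(A^*(1-\Delta)A\bigr),
\end{equation}
so every state has finite exchange energy.

Since $2h(\xi\pm q/2)=|\xi|^2-\sigma_q\pm q\cdot\xi$ with
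$\sigma_q:=1-|q|^2/4$, the two momenta $\xi\pm q/2$ lie on opposite sides of
the Fermi sphere exactly when $\xi$ belongs to
\[
\Omega_q:=\bigl\{\xi:\ \bigl||\xi|^2-\sigma_q\bigr|<|q\cdot\xi|\bigr\}.
\]
On this set, $|h(\xi+q/2)|+|h(\xi-q/2)|=|q\cdot\xi|$. For a state $\gamma$
put
\[
Q:=\gamma-P,\qquad S_+:=(1-P)\gamma(1-P),\qquad S_-:=P(1-\gamma)P.
\]
Then $0\leq S_\pm\leq1$ and $Q=S_+-S_-+O$, where $O_q=\one_{\Omega_q}Q_q$.
Finally, let $\Sigma$ be the Fourier transform of $V\kappa$, where
$\kappa:=\check\one_{B_1}$. Since $|\kappa(x)|\leq C(1+|x|)^{-(n+1)/2}$, we
have $V\kappa\in L^1+L^2$. The function $\Sigma$ is radial, and it is
continuous away from the origin by \eqref{eq:sigma} below.

The next lemma is standard; compare \cite{BBHS99,FLLS13,GHL19}.

\begin{lemma}\label{lem:relative}
For every state, $\cK:=\tau(h(D)Q)$ satisfies
\begin{gather}
\cK=\int|h|\,|\tr Q_0|\db\xi=\tau(|h(D)|S_+)+\tau(|h(D)|S_-),\label{eq:K1}\\
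\cK\geq\tau(|h(D)|Q^2)\geq
\frac12\sum_q\int_{\Omega_q}|q\cdot\xi|\,|Q_q|^2\db\xi.\label{eq:K2}
\end{gather}
In particular $\cK>0$ unless $Q=0$. If $\tau(Q)=0$, then
\begin{equation}\label{eq:expand}
\cE(\gamma)-\cE(P)=\int\bigl[h-\lambda(\Sigma-\Sigma(1))\bigr]\tr Q_0\db\xi
+\lambda\cD(\gamma)-\frac\lambda2X_V(Q).
\end{equation}
\end{lemma}

\begin{proof}
Since $0\leq\gamma_0(\xi)\leq1$, the function $\tr Q_0$ has the sign of $h$,
which gives \eqref{eq:K1}. From $\gamma^2\leq\gamma$ we get
$Q^2\leq\gamma-\gamma P-P\gamma+P=S_++S_-$. As $Q$ is self-adjoint,
\[
\tau(|h(D)|Q^2)=\frac12\sum_q\int
\bigl(|h(\xi+q/2)|+|h(\xi-q/2)|\bigr)|Q_q|^2\db\xi,
\]
and \eqref{eq:K2} follows. By \eqref{eq:parseval},
\[
X_V(\gamma)=X_V(P)+2\int\Sigma\tr Q_0\db\xi+X_V(Q).
\]
Together with $\cD(P)=0$ and $\int\tr Q_0\db\xi=0$, this is
\eqref{eq:expand}.
\end{proof}

\begin{lemma}\label{lem:self}
For $s,s'\in[1/2,2]$ and $M\in[1,\infty]$,
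\begin{equation}\label{eq:lip}
|\Sigma(s)-\Sigma(s')|\leq C|s-s'|\Bigl(1+\int_1^Mv\,dr\Bigr)+\frac CM .
\end{equation}
If $\cN<\infty$, then $|\Sigma-\Sigma(1)|\leq C(1+\cN)|h|$ on $\R^n$.
\end{lemma}

\begin{proof}
Let $j(s):=\int_{\mathbb S^{n-1}}e^{is\omega_1}d\omega$, so that
$|j(s)|+|j'(s)|\leq C(1+s)^{-(n-1)/2}$. For $s>0$ we have the absolutely
convergent representation
\begin{equation}\label{eq:sigma}
\Sigma(s)=\int_0^\infty V(r)\kappa(r)j(rs)r^{n-1}\,dr .
\end{equation}
Hence, for $s,s'\in[1/2,2]$,
\[
|\Sigma(s)-\Sigma(s')|\leq C\int_0^\infty v(r)\frac{r^{n-1}}{(1+r)^n}
\min\{1,r|s-s'|\}\,dr .
\]
Splitting the integral at $1$ and $M$ and using $v\leq1/r$ gives
\eqref{eq:lip}. Since $n\leq3$, \eqref{eq:sigma} also gives
$|\Sigma|\leq C(1+\int_1^\infty v)\leq C(1+\cN)$. The last assertion follows
from this bound where $|\xi|\notin[1/2,2]$, and from \eqref{eq:lip} with
$M=\infty$ elsewhere.
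\end{proof}

We now measure the particle--hole region at scale $r$, uniformly in $q$.

\begin{lemma}\label{lem:geometry}
Let $q\neq0$ and $w(\xi):=|q\cdot\xi|$. For $0<r\leq1$ set
$J_r:=\{r^2<w<r\}$. Then every ball $B$ of radius $r$ satisfies
\[
\int_{(B\cap\Omega_q)\setminus J_r}\frac{d\xi}{w}\leq Cr^{n-1},
\qquad
\int_{B\cap\Omega_q\cap J_r}\frac{d\xi}{w}\leq Cr^{n-1}\ln\frac er .
\]
Moreover, $\int_{\Omega_q}w^{-1}d\xi\leq C$.
\end{lemma}

\begin{proof}
Suppose first that $|q|\leq1$, so that $3/4\leq\sigma_q\leq1$. Fix
$\omega\in\mathbb S^{n-1}$ with $a:=|q\cdot\omega|>0$. Then
$s\omega\in\Omega_q$ if and only if $s_-<s<s_+$, where
\[
s_\pm=\tfrac12\bigl(\sqrt{a^2+4\sigma_q}\pm a\bigr)\in[1/2,2].
\]
This interval has length $a$, and $w=as$ on it. Thus each ray contributes
at most $\int_{s_-}^{s_+}s^{n-1}(as)^{-1}ds\leq C$. The directions of the
rays that meet $B\cap\{|\xi|\geq1/2\}$ form a set of measure at most
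$Cr^{n-1}$. Hence the integral over all of $B\cap\Omega_q$ is at most
$Cr^{n-1}$.

Now let $|q|\geq1$, and write $\xi=(t,\eta)$ with $t$ along $q$, so that
$w=|q||t|$. The part $w\geq r$ contributes at most $|B|/r$. The part $J_r$
contributes at most $Cr^{n-1}\ln(1/r)$, by integrating first in $\eta$. For
the part $w\leq r^2$, fix all coordinates except $\eta_1$. The condition
$\xi\in\Omega_q$ then reads $|\eta_1^2-b|<w$ for some $b\in\R$, and it
confines $\eta_1$ to a set of measure at most $2\sqrt{2w}$. This part is
therefore bounded by
\[
Cr^{n-2}\int_{|q||t|\leq r^2}\frac{dt}{\sqrt{|q||t|}}\leq Cr^{n-1}.
\]
The last assertion follows by taking $r=1$, since $\Omega_q$ is contained in
the two unit balls centered at $\pm q/2$.
\end{proof}

\begin{remark}
The curvature of the Fermi sphere is used in the region $w\leq r^2$. If the
Fermi surface had two parallel flat pieces, the cross-section of $\Omega_q$
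would not shrink as $w\to0$, and the integral would diverge.
\end{remark}

\section{Failure of Minimality in the Long-Range Regime}

In this section $V$ is nonnegative and radially nonincreasing, so $V=v$. We
first obtain an instability criterion at a single scale, and then select a
scale at which it applies.

\subsection{Density Waves on Anisotropic Boxes}

\begin{proposition}\label{prop:box}
There is $C_1=C_1(n)$ such that the conclusion of Theorem~\ref{thm:long}
holds whenever, for some $y\geq1$,
\begin{equation}\label{eq:criterion}
\lambda y\int_{e^y}^{e^{3y/2}}v\,dr>
C_1\Bigl(1+\lambda+\lambda\int_1^{e^{2y}}v\,dr\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $r:=e^{-y}$ and $0<\varepsilon\leq r^2/2$, and define
\[
A:=\{\xi=(t,\eta):\ r^2<t<r^{3/2},\ |\eta|<r\},\qquad
b(\xi):=\frac\varepsilon t\,\one_A(\xi)\leq\frac12 .
\]
On $A$ we have $|\xi|^2<t/2+t<2t$. Hence $\xi-e_1$ lies inside the Fermi
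ball and $\xi+e_1$ lies outside. For each $\xi\in A$, replace the occupied
plane wave $|\xi-e_1,\uparrow\rangle$ by
\[
\sqrt{1-b(\xi)^2}\,|\xi-e_1,\uparrow\rangle+b(\xi)\,|\xi+e_1,\downarrow\rangle .
\]
This defines a $\pi\mathbb Z^n$-periodic projection $\gamma$, which tends to
$P$ in norm as $\varepsilon\to0$. The function $\tr Q_0$ equals
$\pm b(\xi)^2$ at $\xi\pm e_1$, $\xi\in A$, and vanishes elsewhere. The only
other nonzero coefficients are $Q_{\pm2e_1}$, each of which is
$\psi:=b\sqrt{1-b^2}$ times an off-diagonal matrix unit. Thus $\gamma$ has
the same constant density as $P$, and $\cD(\gamma)=0$. Since $V\geq0$,
\eqref{eq:expand} and \eqref{eq:parseval} give
\begin{equation}\label{eq:trial}
\cE(\gamma)-\cE(P)\leq
\int b^2\bigl(2t+\lambda|\Sigma(\xi+e_1)-\Sigma(\xi-e_1)|\bigr)\db\xi
-\lambda\int V|\check\psi|^2\,dx .
\end{equation}

The numbers $|\xi\pm e_1|$ lie in $[1/2,2]$ and differ by at most $2t$. We
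apply \eqref{eq:lip} with $M=r^{-2}$, noting that $1/M<t$. As
$\int tb^2\,d\xi=c\,\varepsilon^2r^{n-1}y$, the first term in
\eqref{eq:trial} is at most
\[
C\varepsilon^2r^{n-1}y\Bigl(1+\lambda+\lambda\int_1^{e^{2y}}v\Bigr).
\]

For the second term consider the dual tube
\[
A^*:=\{x=(x_1,x'):\ |x_1|\leq r^{-3/2}/2,\ |x'|\leq r^{-1}/2\}.
\]
For $x\in A^*$ and $\xi\in A$ we have $|x\cdot\xi|\leq1$. Since
$\psi\geq b/2$, it follows that
$|\check\psi|\geq\frac14\int b\db\xi=c\,\varepsilon r^{n-1}y$ on $A^*$.
Moreover, $|x|\leq2|x_1|$ if $x\in A^*$ and $|x_1|\geq r^{-1}/2$. By
monotonicity,
\[
\int_{A^*}V\,dx\geq cr^{1-n}\int_{r^{-1}/2}^{r^{-3/2}/2}v(2s)\,ds
=\frac c2\,r^{1-n}\int_{e^y}^{e^{3y/2}}v .
\]
Hence $\int V|\check\psi|^2\geq c\,\varepsilon^2r^{n-1}y^2
\int_{e^y}^{e^{3y/2}}v$. The right-hand side of \eqref{eq:trial} is therefore
negative under \eqref{eq:criterion}, if $C_1$ is large enough.
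\end{proof}

\subsection{Selection of the Scale}

The last term in \eqref{eq:criterion} is the increase of the Fermi velocity
caused by exchange. We need a scale at which it is negligible.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:long}.}]
For integers $j\geq0$ set
\[
y_j:=(3/2)^j,\qquad m_j:=\int_{e^{y_j}}^{e^{y_{j+1}}}v\,dr,\qquad
b_j:=y_jm_j .
\]
Since $v\leq1/r$, we have $m_j\leq y_j$ and $b_j\leq(9/4)^j$. Let
$b^*:=\sup_jb_j$. Then $\sum_{i\geq j}m_i\leq3b^*/y_j$, and so
$\cN\leq2+8b^*$. If $C_0\geq4$, the hypothesis
$\cN\geq C_0\max\{1,1/\lambda\}$ yields $j_0$ with
\[
b_{j_0}\geq\frac{C_0}{20}\max\{1,1/\lambda\}.
\]
The sequence $3^{-(j-j_0)_+}b_j$ tends to zero, so it attains its maximum at
some index $i$. Then $b_i\geq b_{j_0}$, and $b_j\leq3b_i$ for all
$j\leq i+1$. Since $2y_i\leq y_{i+2}$,
\[
\int_1^{e^{2y_i}}v\leq1+\sum_{j\leq i+1}m_j
\leq1+\sum_{j\geq0}\min\Bigl\{y_j,\frac{3b_i}{y_j}\Bigr\}
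\leq1+C\sqrt{b_i}.
\]
Thus \eqref{eq:criterion} holds with $y=y_i$ as soon as
$\lambda b_i>C(1+\lambda+\lambda\sqrt{b_i})$. This is the case when $C_0$ is
large enough.
\end{proof}

\section{Minimality of the Fermi Sea in the Short-Range Regime}

We now bound the exchange energy of an arbitrary perturbation by its kinetic
energy. The potential will be dominated by a sum of Gaussians
$G_R(x):=e^{-|x|^2/R^2}$, so we begin with a single Gaussian.

\begin{lemma}\label{lem:schur}
Let $R>0$, let $\psi\in L^2$ vanish outside a set $A$, and let $w>0$ on $A$.
Then
\begin{equation}\label{eq:schur}
\int G_R|\check\psi|^2\,dx\leq
CR^n\Bigl(\sup_{\xi_0}\int_{A\cap B_{1/R}(\xi_0)}\frac{d\xi}w\Bigr)
\int w|\psi|^2\db\xi .
\end{equation}
Consequently, the projection $\Pi_s:=\one(|h(D)|\leq s)$ satisfies
\begin{equation}\label{eq:shell}
\|\Pi_sG_R\|^2\leq Cs\min\{R,R^2\},\qquad s>0 .
\end{equation}
\end{lemma}

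\begin{proof}
The left-hand side of \eqref{eq:schur} is the quadratic form with kernel
$\pi^{n/2}R^ne^{-R^2|\xi-\xi'|^2/4}$. Insert
\[
2|\psi(\xi)||\psi(\xi')|\leq\frac{w(\xi)}{w(\xi')}|\psi(\xi)|^2
+\frac{w(\xi')}{w(\xi)}|\psi(\xi')|^2,
\]
and cover $\R^n$ by a lattice of balls of radius $1/R$. This proves
\eqref{eq:schur}.

Since $G_R^2\leq G_R$, the choice $w=1$, $A=\{|h|\leq s\}$ gives
\[
\|\Pi_sG_R\|^2=\|G_R\Pi_s\|^2\leq CR^n\sup_{\xi_0}|A\cap B_{1/R}(\xi_0)|.
\]
If $R\geq1$ and $s\leq1/4$, then $A$ is a shell of thickness at most $Cs$,
and the supremum is at most $CsR^{1-n}$. If $R\leq1$ and $sR^2\leq1$, it is at
most $|A|\leq Cs(1+s)^{n/2-1}\leq CsR^{2-n}$. In the remaining cases
\eqref{eq:shell} follows from $\|\Pi_sG_R\|\leq1$.
\end{proof}

To treat the diagonal blocks, we apply Rumin's argument to the eigenvalues
of a localized operator instead of to its density.

\begin{lemma}\label{lem:diagonal}
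Let $S$ be a state and $R>0$. Then
\[
X_{G_R}(S)\leq C\min\{R,R^2\}\,\tau(|h(D)|S).
\]
\end{lemma}

\begin{proof}
Let $\chi_z:=G_R(\cdot-z)$. We have
\[
\int\chi_z(x)^2\chi_z(y)^2\,dz=c_1R^nG_R(x-y),\qquad
\int\chi_z(x)^2\,dz=c_2R^n,
\]
with $c_1,c_2>0$ depending only on $n$. By periodicity,
\begin{equation}\label{eq:average}
\begin{aligned}
\frac1{|\cC|}\int_\cC\Tr\bigl[(\chi_zS\chi_z)^2\bigr]dz&=c_1R^nX_{G_R}(S),\\
\frac1{|\cC|}\int_\cC\Tr(\chi_zB\chi_z)\,dz&=c_2R^n\tau(B)
\end{aligned}
\end{equation}
for every periodic $B\geq0$. Fix $z$, and let $m_i$ and $u_i$ be the
eigenvalues and orthonormal eigenvectors of the trace-class operator
$\chi_zS\chi_z$. Write $\Pi_s^\perp:=1-\Pi_s$, and let
$\beta:=C\min\{R,R^2\}$ with the constant from \eqref{eq:shell}. Since
$S\leq1$,
\[
\sqrt{m_i}=\|S^{1/2}\chi_zu_i\|\leq
\|S^{1/2}\Pi_s^\perp\chi_zu_i\|+\sqrt{\beta s}.
\]
Therefore
\[
\int_0^\infty\Tr(\chi_z\Pi_s^\perp S\Pi_s^\perp\chi_z)\,ds
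\geq\sum_i\int_0^\infty\bigl(\sqrt{m_i}-\sqrt{\beta s}\bigr)_+^2\,ds
=\frac1{6\beta}\sum_im_i^2 .
\]
We average over $z$ by \eqref{eq:average} and conclude with
$\int_0^\infty\tau(\Pi_s^\perp S\Pi_s^\perp)\,ds=\tau(|h(D)|S)$.
\end{proof}

\begin{proposition}\label{prop:exchange}
Assume \textup{(H)} and $\cN<\infty$. Every state $\gamma$, of any density,
satisfies
\[
X_{|V|}(\gamma-P)\leq C(1+\cN)\,\tau\bigl(h(D)(\gamma-P)\bigr).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $R$ run over $2^{\mathbb Z}$, and set
$a_R:=Rv(R/2)\leq2$. If $R/2\leq|x|<R$, then
$|V(x)|\leq v(R/2)\leq e\,v(R/2)G_R(x)$. Hence
\begin{equation}\label{eq:majorant}
|V|\leq e\sum_R\frac{a_R}R\,G_R .
\end{equation}
Since $v$ is nonincreasing, $a_R\leq4\int_{R/4}^{R/2}v$. Together with
$a_R\leq2$, this gives
\begin{equation}\label{eq:tail}
\sum_{R\leq1}Ra_R\leq4,\qquad
\sum_{R\geq R_0}a_R\leq\frac{C(1+\cN)}{\ln(eR_0)}\quad\text{for all real }R_0\geq1.
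\end{equation}

\textbf{Step 2.} By \eqref{eq:majorant}, Lemma~\ref{lem:diagonal},
\eqref{eq:tail} and \eqref{eq:K1},
\[
X_{|V|}(S_+)+X_{|V|}(S_-)\leq C\sum_Ra_R\min\{1,R\}\,\cK\leq C(1+\cN)\cK .
\]

\textbf{Step 3.} Fix $q\neq0$, let $w=|q\cdot\xi|$, and let $\psi$ vanish
outside $\Omega_q$. We combine \eqref{eq:schur} with
Lemma~\ref{lem:geometry}. For $R\leq1$, the last assertion of that lemma gives
\[
\int G_R|\check\psi|^2\,dx\leq CR^2\int w|\psi|^2\db\xi .
\]
For $R\geq1$ we split $\psi$ into its parts inside and outside $J_{1/R}$ and
obtain
\[
\int G_R|\check\psi|^2\,dx\leq
CR\int\bigl(1+\ln(eR)\one_{J_{1/R}}\bigr)w|\psi|^2\db\xi .
\]
A point $\xi$ belongs to $J_{1/R}$ only if $w(\xi)<1$ and
$w^{-1/2}<R<w^{-1}$. By \eqref{eq:tail},
\[
\sum_{R\geq1}a_R\ln(eR)\one_{J_{1/R}}(\xi)\leq
\ln\frac ew\cdot\frac{C(1+\cN)}{\ln(ew^{-1/2})}\leq2C(1+\cN).
\]
Summing over $R$ with \eqref{eq:majorant}, we find
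\[
\int|V||\check\psi|^2\,dx\leq C(1+\cN)\int w|\psi|^2\db\xi,
\]
uniformly in $q$. We apply this to the entries of $O_q$; note that $O_0=0$.
By \eqref{eq:parseval} and \eqref{eq:K2}, $X_{|V|}(O)\leq C(1+\cN)\cK$. Since
$X_{|V|}^{1/2}$ is a seminorm and $Q=S_+-S_-+O$, the proposition follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:short}.}]
By Lemma~\ref{lem:self} and \eqref{eq:K1}, the term containing $\Sigma$ in
\eqref{eq:expand} is at most $C\lambda(1+\cN)\cK$ in absolute value. The
direct term is nonnegative. Proposition~\ref{prop:exchange} now gives
\[
\cE(\gamma)-\cE(P)\geq\bigl(1-C\lambda(1+\cN)\bigr)\cK\geq\tfrac12\cK
\]
if $c_0$ is small. Since $\tau(Q)=0$, we have $\cK=\frac12\tau(-\Delta Q)$.
This quantity is positive for $Q\neq0$ by Lemma~\ref{lem:relative}.
\end{proof}

\begin{remark}
The proof discards the direct term, so it also applies to finite systems.
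Let $\gamma$ be a state in a cube $\Lambda$ with Dirichlet conditions and
$\Tr\gamma=\tau(\gamma_F)|\Lambda|$. Its periodic repetition has the same
kinetic and exchange energies per unit volume. The direct energy in the cube,
taken with a uniform background, is nonnegative by \textup{(H)}. Under
\eqref{eq:short}, the Hartree--Fock energy of $\gamma$ is therefore at least
$|\Lambda|\,\cE(\gamma_F)$, for every size of the cube.
\end{remark}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:dichotomy}.}]
Here we do not normalize $k_F$. For any $k>0$, the number $\cN_k$ is finite
exactly when the condition in $(i)$ holds. Thus $(ii)$ follows from
Theorem~\ref{thm:long}. Let $L:=1+\max\{0,\ln k\}$. If $R\geq1$, then
$\ln(ekR)\leq L\ln(eR)$. If $1/k\leq R<1$, then $\ln(ekR)\leq L$ and
$\int_R^\infty v\leq L+\cN_1$. Hence
\begin{equation}\label{eq:Nk}
\cN_k\leq L(L+\cN_1).
\end{equation}
In case $(i)$ this is $o(k)$ as $k\to\infty$, so \eqref{eq:short} holds for
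all large $k_F$.
\end{proof}

\section{Appendix: Minimality at Positive Temperature}

We return to the normalization $k_F=1$ and assume that $\widehat V$ is
radially nonincreasing. Then $\widehat V\in L^1+L^\infty$. For a radial
nonincreasing $g\in L^1\cap L^\infty$, the function
\[
\Sigma_g(\xi):=\int\widehat V(\xi-\xi')g(\xi')\db\xi'
\]
is bounded, continuous and radially nonincreasing. Hence
$E_g:=h-\lambda\Sigma_g$ is radially increasing and
\begin{equation}\label{eq:steep}
|E_g(\xi)-E_g(\xi')|\geq|h(\xi)-h(\xi')|.
\end{equation}
We first construct the candidate minimizer; compare \cite{GL19}.

\begin{lemma}\label{lem:fluid}
For every $T>0$ there are $\mu\in\R$ and a continuous, strictly decreasing
radial function $g$ such that
\[
\int g\,d\xi=|B_1|,\qquad g=\bigl(1+e^{(E_g-\mu)/T}\bigr)^{-1}.
\]
Moreover, $s_0:=g(1/2)$ satisfies $1-s_0\leq CT$.
\end{lemma}

\begin{proof}
Minimize $\cF_T(g(D))$ over the convex set of radial nonincreasing functions
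$0\leq g\leq1$ with $\int g=|B_1|$ and finite second moment. The exchange
term is bounded on this set. Also
$\theta|\xi|^2a+T\varphi(a)\geq-T\ln(1+e^{-\theta|\xi|^2/T})$ for
$a\in[0,1]$ and $\theta>0$. Thus a minimizing sequence has bounded second
moments. By Helly's theorem, a subsequence converges almost everywhere and in
$L^1$. The exchange term converges, and Fatou's lemma shows that the limit
$g$ is a minimizer.

The strictly convex functional $\mathcal L(f):=2\int(E_gf+T\varphi(f))\db\xi$
is minimized, at fixed $\int f=|B_1|$, by a Fermi--Dirac function
$g_1=(1+e^{(E_g-\mu)/T})^{-1}$. This function belongs to the convex set
above. Along the segment from $g$ to $g_1$,
\[
0\leq\cF_T\bigl((g+\theta(g_1-g))(D)\bigr)-\cF_T(g(D))
\leq\theta\bigl(\mathcal L(g_1)-\mathcal L(g)\bigr)+O(\theta^2).
\]
Hence $g=g_1$.

If $\mu\geq E_g(3/4)$, then \eqref{eq:steep} gives
$1-s_0\leq e^{-5/(32T)}\leq CT$. Otherwise
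$g(\xi)\leq e^{-(h(\xi)-h(3/4))/T}$ for $|\xi|\geq3/4$, and so
$|B_1|\leq|B_{3/4}|+C(T+T^{n/2})$. This forces $T\geq c$, and the bound holds
again.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:temp}.}]
Let $g$ be as in Lemma~\ref{lem:fluid}, so that $T\varphi'(g)=\mu-E_g$. Let
$\gamma$ be a state with $\tau(\gamma)=\tau(P)$, and set $Q:=\gamma-g(D)$.

\smallskip
\textbf{Step 1.} Let $\nu$ be the positive measure on $[0,1]\times\R^n$ with
$\nu(I\times A)=\tau(\one_I(\gamma)\one_A(D))$. Expanding as in
Lemma~\ref{lem:relative} and dropping the direct term, we obtain
\begin{equation}\label{eq:free}
\cF_T(\gamma)-\cF_T(g(D))\geq\cS-\frac\lambda2X_{|V|}(Q),\qquad
\cS:=\int\Phi\,d\nu,
\end{equation}
where, with $g=g(\xi)$,
\begin{equation}\label{eq:layers}
\begin{aligned}
\Phi(a,\xi)&:=T\bigl[\varphi(a)-\varphi(g)-\varphi'(g)(a-g)\bigr]\\
&\phantom{:}=T\int_0^1|\varphi'(s)-\varphi'(g)|\,
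|\one_{a>s}-\one_{g>s}|\,ds .
\end{aligned}
\end{equation}
All terms are finite, since $\varphi\leq0\leq\Phi$ and $\gamma$ has finite
kinetic energy. As $\varphi''\geq4$, we have $\cS\geq2T\tau(Q^2)$. It
therefore suffices to prove
\begin{equation}\label{eq:goal}
X_{|V|}(Q)\leq C(1+\cN)\,\cS .
\end{equation}
Set $Q_{(s)}:=\one(\gamma>s)-\one(g(D)>s)$ and write $Q=Q'+Q''$, where
\[
Q':=\int_0^{s_0}Q_{(s)}\,ds,\qquad
Q'':=\max\{\gamma,s_0\}-\max\{g(D),s_0\}.
\]

\textbf{Step 2.} For $0<s<s_0$ we have $s=g(k)$ for some $k>1/2$. Thus
$\one(g(D)>s)$ is the Fermi sea of radius $k$, and $\one(\gamma>s)\leq\gamma/s$
is a state. Proposition~\ref{prop:exchange}, dilated to this radius, and
\eqref{eq:K1} give
\[
X_{|V|}(Q_{(s)})\leq C\,\frac{1+\cN_k}k
\int|h(\xi)-h(k)|\,|\one_{a>s}-\one_{g>s}|\,d\nu .
\]
By \eqref{eq:Nk}, $(1+\cN_k)/k\leq C(1+\cN)$ for $k\geq1/2$. By
\eqref{eq:steep}, $|h(\xi)-h(k)|\leq T|\varphi'(s)-\varphi'(g(\xi))|$.
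Convexity of $X_{|V|}$ and \eqref{eq:layers} now yield
\[
X_{|V|}(Q')\leq\int_0^{s_0}X_{|V|}(Q_{(s)})\,ds\leq C(1+\cN)\,\cS .
\]

\textbf{Step 3.} Put $a_0:=\max\{a,s_0\}$ and $g_0:=\max\{g,s_0\}$. In
\eqref{eq:layers} we keep only the levels $s$ between $a_0$ and $g_0$. Since
$\varphi''\geq1/(1-s_0)$ on $[s_0,1)$, Lemma~\ref{lem:fluid} gives
\[
\Phi\geq\frac T{2(1-s_0)}(a_0-g_0)^2\geq c\,(a_0-g_0)^2 .
\]
If $|\xi|>1$, then $g<s_0=g_0$, and for $s\geq s_0$ we have
\[
T\bigl(\varphi'(s)-\varphi'(g)\bigr)\geq E_g(\xi)-E_g(1/2)\geq h(\xi).
\]
In this case also $\Phi\geq h\,(a_0-g_0)\geq h\,(a_0-g_0)^2$. Hence
$(1+|\xi|^2)(a_0-g_0)^2\leq C\Phi$ everywhere, and \eqref{eq:kato} gives
\[
X_{|V|}(Q'')\leq C\int(1+|\xi|^2)(a_0-g_0)^2\,d\nu\leq C\cS .
\]
Together with Step~2, this proves \eqref{eq:goal}. If $c_0$ is small,
\eqref{eq:free} then gives $\cF_T(\gamma)-\cF_T(g(D))\geq T\tau(Q^2)$, so
$g(D)$ is the unique minimizer.
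\end{proof}

\end{document}
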